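\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Gradient Descent Converges to Minimizers Quickly:\\ Smoothed Analysis Without the Strict Saddle Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a non-convex cost function on $\R^d$ with Lipschitz gradient and Hessian and a bounded sublevel set, we add to it, once, a Gaussian random function of small amplitude $\sigma$ with Mat\'ern-$5/2$ covariance. We then run gradient descent with constant step-size from an arbitrary fixed point. We prove that with high probability the iterates converge to a nondegenerate local minimizer of the perturbed function, and come within distance $\epsilon$ of it in $d^{O(\log\log d)}\,\mathrm{poly}(1/\sigma)\log(1/\epsilon)$ steps. Nothing is assumed about the critical points of the cost. Moreover, for small $\sigma$ the method reaches an $\epsilon$-second-order stationary point of the original cost in $\tilde O(\epsilon^{-2})$ steps, with only polylogarithmic dependence on $d$ and $1/\sigma$. Finally, we show that a random linear perturbation gives neither guarantee.
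\end{abstract}

\section{Introduction}

Gradient descent with a small constant step-size converges to a strict saddle point only from a null set of initial conditions. Lee et al.\ \cite{LSJR} proved this, and Panageas and Piliouras \cite{PP} extended it to non-isolated critical points and forward-invariant domains. These theorems aim to explain why the simplest descent method finds minimizers in practice. Two gaps separate them from such an explanation.

The first gap is time. The theorems are asymptotic, and Du et al.\ \cite{Du} constructed smooth costs on which randomly initialized gradient descent needs exponentially many steps to get past the saddles. The usual remedy is to change the algorithm by injecting noise \cite{Ge,Jin}.

The second gap is the strict saddle property. Avoiding strict saddles yields a minimizer only if every other critical point is a minimizer. At a degenerate critical point, gradient descent may converge slowly, or converge to a non-minimizer from an open set. No change of algorithm is expected to repair this in the worst case, because even computing a stationary point to high precision is PLS-complete \cite{HZ}.

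Smoothed analysis \cite{ST} is the standard way to ask whether such bad instances matter. An adversary chooses the instance, a small random perturbation is added to it, and the unmodified algorithm is run on the result. Here the instance is a function, so we perturb it by a random function. We use the Gaussian field with Mat\'ern-$5/2$ covariance, a standard model of a random twice differentiable function \cite{RW}.

In this work we address both gaps in this model. For every smooth cost and every starting point, gradient descent converges with high probability, at a linear rate, to a nondegenerate local minimizer of the perturbed cost. The time constant is polynomial in all parameters except the dimension, where it is $d^{O(\log\log d)}$. We do not know how to remove the $\log\log d$. If one only wants to escape strict saddles, the bound is fully polynomial. It matches the rate of the noisy method of Jin et al.\ \cite{Jin}, and it stays polynomial for exponentially small perturbations.

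Two ideas drive the proofs. First, the cost decreases along the trajectory, so the iterates keep visiting new places. There the perturbation still holds unrevealed randomness, although it was drawn in advance. Second, this randomness destroys degeneracy scale by scale. Suppose that the Hessian has $n$ small eigenvalues at one length scale. Then the trajectory can slow down near only $e^{O(n\log d)}$ points. At each of them, having $m$ small eigenvalues at the next scale has probability $e^{-\Omega(m^2\log d)}$. So $n$ drops to $O(\sqrt n)$, and after $\log\log d$ scales very few small eigenvalues remain.

\subsection{Related work}

Asymptotic saddle avoidance is now known for many first-order methods \cite{Lee19}, for a stabilized line search \cite{MB1}, for vanishing step-sizes \cite{MB2}, and for stochastic methods under weak assumptions on the noise \cite{Qiu}. These results give no bound on the running time. Polynomial bounds are known for methods with injected noise \cite{Ge,Jin}. They produce approximate second-order stationary points, which need not be close to any local minimizer.

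In the worst case, it is NP-hard to decide whether a point is a local minimizer \cite{MK}. Computing stationary points to high precision is complete for CLS on a box \cite{FGHS} and for PLS without constraints \cite{HZ}. In the black-box model, the number of queries needed to find an $\epsilon$-stationary point is polynomial in $1/\epsilon$ already in the plane \cite{Vav}. Theorem \ref{thm:min} reduces this to $\log(1/\epsilon)$ in the smoothed model.

Smoothed analysis has been applied to discrete local search, where the bound for max-cut on general graphs is quasi-polynomial \cite{ER}, and to the landscape of low-rank semidefinite programs \cite{BBJN}. Closest in spirit is the work of Cortild and Cartis \cite{CC}, who obtain smoothed bounds for several methods on convex and gradient-dominated costs. We know of no earlier smoothed bound for gradient descent on general non-convex costs.

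Several of our tools adapt known ones. The coupling in Lemma \ref{lem:kick} is that of \cite{Jin}. Lemma \ref{lem:fresh} is a form of local nondeterminism \cite{Pitt}, with constants polynomial in $d$. Lemma \ref{lem:wegner} uses the Schur complement method behind Minami-type estimates \cite{Min,APSSS}. Lemma \ref{lem:sard} is a quantitative Sard argument in the spirit of \cite{Yom}.

\subsection{Organization}
Section \ref{sec:prelim} defines the model and states the theorems. Section \ref{sec:proofs} proves them. Section \ref{sec:ex} gives examples which show that the dependence on $\sigma$ is of the right kind. Section \ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation:} We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, and $B(x,r)$ for the closed ball. The letters $c,C$ denote positive absolute constants that may change from line to line.

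Fix a starting point $x_0\in\R^d$ and a radius $R\ge2$.

\begin{definition}\label{def:adm}
A twice continuously differentiable $f:\R^d\to\R$ is \emph{admissible} if
\begin{itemize}
\item the sublevel set $\{f\le f(x_0)+2\}$ is contained in $B(x_0,R)$, and
\item on $B(x_0,3R)$ we have $\norm{\nabla^2f}\le1$, and $\nabla^2 f$ is $1$-Lipschitz.
\end{itemize}
We put $\Delta=f(x_0)-\min f$. Note that $\Delta\le R^2/2$.
\end{definition}

The constants $1$ only fix the units. Every $C^3$ function with bounded sublevel sets becomes admissible after a dilation of $\R^d$. As in \cite{PP}, smoothness is needed only near an invariant region.

Let $h$ be the centered Gaussian field on $\R^d$ with covariance
\[
\E\,h(x)h(y)=\left(1+t+t^2/3\right)e^{-t},\qquad t=\norm{x-y}.
\]
Its spectral density is proportional to $(1+\norm\omega^2)^{-(d+5)/2}$ \cite{RW}. We study gradient descent on $F=f+\sigma h$:
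\[
x_{k+1}=x_k-\alpha g_k,\qquad g_k=\nabla F(x_k).
\]
The field $h$ is the only source of randomness. Throughout, $f$ is admissible, $0<\alpha\le1/8$, and $0<\delta\le1/2$. We put
\[
M=C\sqrt{d\log R+\log(1/\delta)},\qquad Q=\frac{C_0\,dR}{\alpha\sigma\delta},
\]
where $C$ is fixed in Lemma \ref{lem:reg} and $C_0$ is a sufficiently large absolute constant. We always assume $0<\sigma\le1/M$. The number $\sigma M$ will bound the perturbation and its first two derivatives.

\subsection{Main Results}

Our main theorem assumes nothing about the critical points of $f$. They may be non-isolated, degenerate, or flat to infinite order.

\begin{theorem}\label{thm:min}{\bf [Convergence to a minimizer]}
Let
\[
T=d^{\,C\log\log(4d)}\left(\frac{R}{\alpha\sigma\delta}\right)^{C}.
\]
With probability at least $1-\delta$, gradient descent converges to a point $x^*$ such that
\[
\nabla F(x^*)=0,\qquad \nabla^2F(x^*)\succeq \frac1T\, I,\qquad \norm{x_k-x^*}\le e^{-k/T}\quad\text{for all }k\ge T.
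\]
\end{theorem}

As usual in smoothed analysis, $x^*$ solves the perturbed instance. The next theorem gives a guarantee for $f$ itself.

\begin{theorem}\label{thm:sosp}{\bf [Escaping saddle points]}
Let $0<\epsilon\le1$ and $\iota=\log(Q/\epsilon)$, and suppose that $\sigma M\le c\,\epsilon/\iota$. With probability at least $1-\delta$, there is a
\[
k\le \frac{C(\Delta+1)\,\iota^4}{\alpha\epsilon^2}
\]
such that $\norm{\nabla f(x_k)}\le2\epsilon$ and $\nabla^2f(x_k)\succeq-2\sqrt\epsilon\,I$.
\end{theorem}

Taking $\sigma=e^{-\mathrm{poly}(d)}$ shows that the slowdown of \cite{Du} does not survive even an exponentially small perturbation. One may ask whether a random linear term, which suffices to make a smooth function Morse, would do as well. It would not.

\begin{theorem}\label{thm:tilt}{\bf [Linear perturbations fail]}
For every $0<\alpha\le1/8$ there are $x_0\in\R^2$, $R\ge2$, an admissible $f$, and $\sigma_0>0$ with the following property. For every $b$ with $\norm b\le\sigma_0$, gradient descent on $f+\ip b\cdot$ from $x_0$ converges to a strict saddle point.
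\end{theorem}

\section{Proving the theorems}\label{sec:proofs}

We begin with the properties of $h$ that we need. We then prove Theorem \ref{thm:sosp}, whose main step is reused in the proof of Theorem \ref{thm:min}.

\subsection{Properties of the perturbation}

\begin{lemma}\label{lem:reg}
The field $h$ is almost surely $C^2$. There is an event $\cG$ of probability at least $1-\delta/10$ on which, for all $x,y\in B(x_0,3R)$ with $t=\norm{x-y}\le1$,
\[
|h(x)|,\ \norm{\nabla h(x)},\ \norm{\nabla^2h(x)}\le M,\qquad
\norm{\nabla^2h(x)-\nabla^2h(y)}\le M\sqrt{t\log(e+1/t)} .
\]
\end{lemma}

\begin{proof}
The spectral measure is the law of $\omega=Z/\sqrt{2\Gamma}$, where $Z$ is a standard Gaussian vector and $\Gamma$ is an independent Gamma variable of shape $5/2$. Since $\E\Gamma^{-2}<\infty$, the variables $h,\partial_vh,\partial^2_vh$ have bounded variance for unit $v$, and are Lipschitz in $v$ in $L^2$. Moreover
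\[
\E\big(\partial_v^2h(x)-\partial_v^2h(y)\big)^2=2\,\E\big[\ip\omega v^4(1-\cos\ip\omega{x-y})\big]\le C\,\E\big[\Gamma^{-2}\min\{1,t^2/\Gamma\}\big]\le Ct,
\]
and the same bound holds for $h$ and $\partial_v h$. So these processes, indexed by $(x,v)$, have metric entropy at most $Cd\log(R/u)$ at radius $u\le1$. Dudley's bound and the Borell--TIS inequality \cite{AT} give continuity and the first three estimates.

For $l\ge0$, the increments of $\partial_v^2h$ over distances at most $2^{-l}$ have variance at most $C2^{-l}$. The same two inequalities bound all these increments by $C2^{-l/2}\sqrt{d\log R+dl+\log(1/\delta)}$, except with probability $2^{-l}\delta/40$. Sum over $l$.
\end{proof}

Let $\osc(t)$ be the largest value of $\norm{\nabla^2F(x)-\nabla^2F(y)}$ over $x,y\in B(x_0,3R)$ with $\norm{x-y}\le t$. On $\cG$ we have $\norm{\nabla^2F}\le2$ on this ball, and
\begin{equation}\label{eq:osc}
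\osc(t)\le t+\sigma M\sqrt{t\log(e+1/t)}\le 3t^{1/3}\qquad(0<t\le1).
\end{equation}

\begin{lemma}\label{lem:descent}
On $\cG$, all iterates lie in $B(x_0,R)$, and for every $k$:
\begin{enumerate}
\item[(a)] $F(x_k)-F(x_{k+1})\ge\frac\alpha2\norm{g_k}^2$, and $F(x_0)-F(x_k)\le\Delta+2\le R^2$;
\item[(b)] $\frac34\norm{g_k}\le\norm{g_{k+1}}\le\frac54\norm{g_k}$;
\item[(c)] $\norm{x_j-x_k}\ge\alpha\norm{g_k}/10$ for all $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_k\in B(x_0,R)$, then $\norm{g_k}\le2R+1$, since $\nabla f$ vanishes somewhere in that ball. So the step stays in $B(x_0,3R)$, where $\norm{\nabla^2F}\le2$. This gives the descent inequality and (b). By induction $f(x_{k+1})\le F(x_0)+1\le f(x_0)+2$, so $x_{k+1}\in B(x_0,R)$. The rest of (a) follows from $|F-f|\le 1$.

By (a) and (b), $|F(x_j)-F(x_k)|\ge\alpha\norm{g_k}^2/4$ for $j\neq k$. The left side is at most $\norm{g_k}t+t^2$, where $t=\norm{x_j-x_k}$. This gives (c).
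\end{proof}

Let $\cF_k$ be generated by the values, gradients and Hessians of $h$ at $x_0,\dots,x_k$, and let $\cF_{-1}$ be trivial. Then $x_{k+1}$ is $\cF_k$-measurable. The next lemma measures the randomness that is left away from the past iterates. A \emph{standard symmetric matrix} has independent entries, $N(0,1)$ on the diagonal and $N(0,\frac12)$ above it.

\begin{lemma}\label{lem:fresh}
Let $0<r\le1$. There is a $C^3$ map $\Theta:\R^d\to\R^d$, vanishing for $\norm x\ge r$, with symmetric Jacobian $\nabla\Theta$ and
\[
\nabla\Theta(0)=I,\qquad\nabla^2\Theta(0)=0,\qquad\norm{\nabla^2\Theta}\le Cd^2/r,
\]
for which the following holds. Let $w$ be $\cF_k$-measurable. Conditionally on $\cF_k$, on the event that $\norm{w-x_i}\ge r$ for all $i\le k$:
\begin{enumerate}
\item[(a)] $h=h'+\ip\zeta{\Theta(\cdot-w)}$, where $\zeta\sim N(0,s^2I)$ is independent of $h'$ and $s\ge c\,r^{3/2}/d^2$;
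\item[(b)] $\nabla^2h(w)$ has the law of $Y'+c\sqrt{r/d^5}\,Z$, where $Z$ is a standard symmetric matrix independent of $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Cameron--Martin space of $h$. Each iterate is a function of the earlier observations. By induction, the law of $h$ given $\cF_k$ is therefore the Gaussian law that one would get for deterministic points $x_0,\dots,x_k$. Its Cameron--Martin space consists of the elements of $\mathcal H$ whose value, gradient and Hessian vanish at these points. It thus contains every element of $\mathcal H$ supported in $B(w,r)$. We construct such elements of small norm. By stationarity we may take $w=0$.

Let $Y\in\R^d$ have independent coordinates with density proportional to $(\sin y/y)^{20}$. This density is at most $2$, it has $18$ finite moments, and its characteristic function vanishes outside $(-20,20)$. Let $O$ be a uniform orthogonal matrix and $U$ be uniform on $[\frac12,1]$, all independent. Put
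\[
a=\frac r{20\sqrt d},\qquad \omega=\frac{OY}{aU},\qquad W=\norm\omega,\qquad \psi(x)=\E\, e^{i\ip\omega x}.
\]
If $\norm x\ge r$, some coordinate of $O^{\top}x$ is at least $20a$ in absolute value. Hence $\psi(x)=0$. With $\rho=\sqrt d/a=20d/r$, we have $\E W^l\le C\rho^l$ for $l\le10$, and $\E W^2\ge c\rho^2$.

Conditioning on $Y$ shows that the density $q$ of $W$ satisfies
\[
q(t)\le\frac2t\,\Prob(\norm Y\le at)\le\frac2t\min\Big\{1,\big(10at/\sqrt d\big)^d\Big\}.
\]
The radial density of the spectral measure of $h$ is
\[
\mu(t)=\frac{2t^{d-1}(1+t^2)^{-(d+5)/2}}{\mathrm B(d/2,5/2)}\ge c\,t^{d-1}(1+t^2)^{-(d+5)/2}.
\]
For $t\ge\sqrt d$ we have $\mu\ge ct^{-6}$, so $q/\mu\le Ct^5$. For $t\le\sqrt d$, using $10a\le1$, we get $q/\mu\le Cd^{-d/2}(1+d)^{(d+5)/2}\le Cd^{5/2}$. Both measures are rotation invariant. So for a polynomial $P$ of degree at most two, the function $\varphi_P(x)=\E[P(\omega)e^{i\ip\omega x}]$ satisfies
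\begin{equation}\label{eq:cm}
\norm{\varphi_P}_{\mathcal H}^2=\E\Big[|P(\omega)|^2\frac{q(W)}{\mu(W)}\Big]\le C\,\E\big[|P(\omega)|^2(d+W^2)^{5/2}\big].
\end{equation}
It is a combination of derivatives of $\psi$, so it is supported in $B(0,r)$.

(a) Put $\beta=\E W^2/d$ and $\Theta=-\nabla\psi/\beta$. Then $\nabla\Theta(0)=I$ and $\nabla^2\Theta(0)=0$, and $\norm{\nabla^2\Theta}\le\E W^3/\beta\le Cd^2/r$. By rotation invariance, the $d$ components of $\Theta$ are orthogonal in $\mathcal H$ and have a common norm $1/s$. By \eqref{eq:cm}, $s^{-2}\le C\rho^7/(d\beta^2)\le Cd^4/r^3$. Splitting off the coordinates of $h$ along these components gives (a).

(b) For symmetric $B$ take $P(\omega)=\ip\omega{B\omega}$. Then $\norm{\varphi_P}^2_{\mathcal H}\le C\norm B_F^2\rho^9$, and
\[
|\ip B{\nabla^2\varphi_P(0)}|=\E\ip\omega{B\omega}^2\ge\frac{2\norm B_F^2\,\E W^4}{d(d+2)}\ge c\norm B_F^2\frac{\rho^4}{d^2}.
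\]
The conditional variance of $\ip B{\nabla^2h(0)}$ is at least $\ip B{\nabla^2\varphi_P(0)}^2/\norm{\varphi_P}_{\mathcal H}^2\ge c\norm B_F^2\,r/d^5$. Since $\ip BZ$ has variance $\norm B_F^2$, this proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sosp}}

Let $\epsilon_0,\gamma,S\in(0,1]$ and an integer $\tau\ge1$ be such that
\begin{equation}\label{eq:S}
\osc(S)\le\frac1{4\alpha\tau}\quad\text{on }\cG .
\end{equation}
Say that the trajectory is \emph{stuck at time $k$} if $\cG$ holds, $\norm{g_k}\ge\epsilon_0$, $\lambda_{\min}(\nabla^2F(x_k))\le-\gamma$, and $\norm{x_j-x_k}\le S$ for all $k\le j\le k+\tau+1$.

\begin{lemma}\label{lem:kick}
The probability of being stuck at time $k$ is at most
\[
p=Cd^2\sigma^{-1}\alpha^{-5/2}\epsilon_0^{-3/2}(1+\alpha\gamma)^{-\tau}.
\]
\end{lemma}

\begin{proof}
Put $r=\alpha\epsilon_0/10$. By Lemma \ref{lem:descent}(c), a stuck trajectory has all its other iterates at distance at least $r$ from $x_k$. Condition on $\cF_{k-1}$ and apply Lemma \ref{lem:fresh}(a) with $w=x_k$. Fix $h'$. The matrix $A=\nabla^2F(x_k)$ does not depend on $\zeta$. Let $e$ be a unit eigenvector for its least eigenvalue, and fix the component of $\zeta$ orthogonal to $e$.

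Suppose that $\zeta$ and $\zeta+te$ both give stuck trajectories. At time $k+1$ these differ by $\alpha\sigma te$, up to sign. From then on both avoid the region where the two costs differ, so both are trajectories of the first cost. Their difference is therefore multiplied at each of the next $\tau$ steps by a matrix $I-\alpha A-\alpha E_j$ with $\alpha\norm{E_j}\le1/(4\tau)$.

Let $\Lambda=\norm{I-\alpha A}\ge1+\alpha\gamma$. This norm is attained at $e$. The product of the $\tau$ matrices differs from $(I-\alpha A)^\tau$ by at most $(\Lambda+\frac1{4\tau})^\tau-\Lambda^\tau\le\Lambda^\tau/2$. Hence $\alpha\sigma|t|\Lambda^\tau/2\le2S\le2$. So $\ip\zeta e$ is confined to an interval of length $4(1+\alpha\gamma)^{-\tau}/(\alpha\sigma)$. Its density is at most $1/s$.
\end{proof}

The variance of $\partial_1h(x_0)$ is $1/3$, so
\begin{equation}\label{eq:g0}
\Prob(\norm{g_0}<t)\le Ct/\sigma\qquad(t>0).
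\end{equation}

\begin{proposition}\label{prop:escape}
Assume \eqref{eq:S}. Let $0<\epsilon\le1$ and
\[
\epsilon_1=\min\Big\{\frac\epsilon2,\frac S{4\alpha(\tau+1)}\Big\},\qquad T_1=\frac{2(\Delta+2)}{\alpha\epsilon_1^2},
\]
and suppose $\epsilon_0\le\epsilon_1$. On $\cG$, outside an event of probability $C\epsilon_0/\sigma+(T_1+1)p$, some $k\le T_1$ satisfies $\norm{g_k}\le\epsilon$ and $\nabla^2F(x_k)\succeq-\gamma I$.
\end{proposition}

\begin{proof}
By \eqref{eq:g0} and Lemma \ref{lem:kick}, we may assume that $\norm{g_0}\ge\epsilon_0$ and that the trajectory is not stuck at any time up to $T_1$. Call a time $k$ \emph{productive} if $\norm{g_k}\ge\epsilon_0$ and $F(x_0)-F(x_k)\ge k\alpha\epsilon_1^2/2$. Time $0$ is productive, and productive times are at most $T_1$. Let $k$ be the last one. We show that it satisfies the conclusion.

If $\norm{g_k}>\epsilon$, then $k+1$ is productive by Lemma \ref{lem:descent}, a contradiction. Suppose next that $\lambda_{\min}(\nabla^2F(x_k))<-\gamma$. The trajectory is not stuck, so
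\[
\sum_{j=k}^{k+\tau}\norm{g_j}>S/\alpha\ge4(\tau+1)\epsilon_1 .
\]
Let $l$ be the last index in this sum with $\norm{g_l}\ge2\epsilon_1$. The terms up to $l$ add up to at least $2(\tau+1)\epsilon_1$. By Cauchy--Schwarz, $\sum_{j=k}^l\norm{g_j}^2\ge4(l+1-k)\epsilon_1^2$. Also $\norm{g_{l+1}}\ge\frac32\epsilon_1$. So $l+1$ is productive, again a contradiction.
\end{proof}

To prove Theorem \ref{thm:sosp}, take
\[
\gamma=\sqrt\epsilon,\qquad \tau=\lceil C'\iota/(\alpha\gamma)\rceil,\qquad S=1/(8\alpha\tau),\qquad\epsilon_0=\min\{\epsilon_1,c\sigma\delta\},
\]
with $C'$ a large constant. The hypothesis on $\sigma$ gives $\osc(S)\le S+2\sigma M\le1/(4\alpha\tau)$. We have $\epsilon_1\ge c\epsilon/(C'\iota)^2$, which gives the stated bound on $T_1$. Furthermore $(T_1+1)p\le C(C'\iota)^7e^{C\iota-C'\iota/2}\le\delta/10$, where $C$ does not depend on $C'$. Finally, the first two derivatives of $F$ and $f$ differ by at most $\sigma M\le\epsilon$. \qed

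\subsection{Proof of Theorem \ref{thm:min}}

\begin{definition}
A point $z$ is \emph{$\eta$-degenerate} if $\norm{\nabla F(z)}\le\eta^5$ and $\nabla^2F(z)$ has an eigenvalue in $[-\eta,\eta]$.
\end{definition}

The main task is to show that no iterate up to a suitable time is $\eta$-degenerate, for an $\eta$ that is not too small. Proposition \ref{prop:escape} will then lead the trajectory into the basin of a nondegenerate minimizer.

With $C_1$ a large absolute constant, put
\[
D=C_0\,d\log Q,\quad J=\lceil\log_2\log_2(4d)\rceil,\quad\kappa=J+\frac{\log Q}{\log D},\quad n=\lceil C_1\sqrt\kappa\,\rceil,\quad T_*=\lceil D^{n^2/4}\rceil .
\]
For $0\le j\le J$ define the scales
\[
r_j=Q^{-2}D^{-60(j+1)},\qquad r_j'=D^{-18}r_j,\qquad \lambda_j=D^{20}\sigma\sqrt{r_j}.
\]
Note that $4r_j\le\sigma^2$ and $D^{20}r_j\le\lambda_j\le D^{-10}$. We have $M^2\le Cd\log Q$ and $\log(1/r_J')\le Cd\log Q$. So \eqref{eq:osc} gives, on $\cG$,
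\begin{equation}\label{eq:oscD}
\osc(t)\le D\sigma\sqrt t\qquad(r_J'\le t\le4r_0).
\end{equation}
By \eqref{eq:g0}, the event $\cG_0=\cG\cap\{\norm{g_0}\ge3r_0\}$ has probability at least $1-\delta/5$.

\paragraph{Where the trajectory can slow down.}
Fix a scale $j$ and write $r,r',\lambda$ for $r_j,r_j',\lambda_j$. For a time $k$, let $A_k=\nabla^2F(x_k)$. Let $V_k$ be the span of its eigenvectors with eigenvalues in $[-\lambda,\lambda]$, and let $P_\perp$ be the projection onto $V_k^\perp$. The set
\[
\Pi_k=\{z:\ P_\perp(g_k+A_k(z-x_k))=0\}
\]
is an affine subspace parallel to $V_k$. Take an $(r'/2)$-net of the ball of radius $3r$ in $\Pi_k$ around the projection of $x_k$. Discard the points that are farther than $3r+r'$ from $x_k$, or closer than $r/2$ to one of $x_0,\dots,x_k$. Call the result $\cN_k$. It can be chosen $\cF_k$-measurable, with
\[
|\cN_k|\le(1+12r/r')^{\dim V_k}\le D^{20\dim V_k}.
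\]
Say that a point $z$ is \emph{in view at time $k$} if $\norm{\nabla F(z)}\le r^2$, $\norm{z-x_k}\le3r$, and $\norm{z-x_i}\ge r$ for all $i\le k$.

\begin{lemma}\label{lem:view}
\begin{enumerate}
\item[(a)] On $\cG$, let $z$ be in view at time $k$. Then $z$ is within $r'/2$ of $\Pi_k$ and within $r'$ of a point of $\cN_k$. Moreover, $\dim V_k$ is at most the number of eigenvalues of $\nabla^2F(z)$ in $[-2\lambda,2\lambda]$.
\item[(b)] On $\cG_0$, let $z=x_m$ satisfy $\norm{g_m}\le r^2$. Then there is $k<m$ such that $z$ is in view at every time $i\le k$ with $\norm{x_i-x_k}\le r$, and in particular at time $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:oscD}, $\norm{g_k+A_k(z-x_k)}\le r^2+3r\osc(3r)\le7D\sigma r^{3/2}$. So the distance from $z$ to $\Pi_k$ is at most $7D\sigma r^{3/2}/\lambda\le r'/2$. Hence a point of the net lies within $r'$ of $z$, and that point was not discarded. The last claim is Weyl's inequality, since $\osc(3r)\le\lambda$.

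(b) From $3r_0\le\norm{g_0}\le r^2+2\norm{x_0-z}$ we get $\norm{x_0-z}\ge r$. Let $k+1\le m$ be the first time with $\norm{x_{k+1}-z}<r$. Since $\norm{g_k}\le r^2+2\norm{x_k-z}$, we have $r>\frac34\norm{x_k-z}-\alpha r^2$. So $\norm{x_k-z}\le2r$, and the claim follows.
\end{proof}

\paragraph{Few small eigenvalues.}
We need a random matrix estimate whose exponent is quadratic in the number of eigenvalues.

\begin{lemma}\label{lem:wegner}
Let $Y=Y'+sZ$, where $Y'$ is symmetric and $Z$ is an independent standard symmetric $d\times d$ matrix. The probability that $Y$ has at least $m\ge1$ eigenvalues in $[-t,t]$ is at most $(3d^3t/s)^{m(m+1)/2}$.
\end{lemma}

\begin{proof}
Suppose it has, and let the columns of $U\in\R^{d\times m}$ be corresponding orthonormal eigenvectors. Choose a set $K$ of $m$ rows that maximizes $|\det U_K|$. By Cramer's rule the entries of $UU_K^{-1}$ lie in $[-1,1]$. Hence $\norm{U_K^{-1}}=\norm{UU_K^{-1}}\le d$.

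Put $G=(Y-it)^{-1}$. Then $\operatorname{Im}G=t(Y^2+t^2)^{-1}\succeq UU^\top/(2t)$. So $\operatorname{Im}G_{KK}\succeq I/(2td^2)$, which implies $\norm{(G_{KK})^{-1}}\le2td^2$. By the Schur complement formula,
\[
(G_{KK})^{-1}=Y_{KK}-it-Y_{KK^c}(Y_{K^cK^c}-it)^{-1}Y_{K^cK}.
\]
So each entry of $Y_{KK}$ lies in an interval of length $4td^2$ determined by the entries outside this block. For fixed $K$ this has probability at most $(3d^2t/s)^{m(m+1)/2}$. There are at most $d^m$ sets $K$.
\end{proof}

\begin{proposition}\label{prop:few}
There is an event $\cG_1\subseteq\cG_0$ with $\Prob(\cG_0\setminus\cG_1)\le\delta/10$ on which the following holds. Whenever $m\le T_*$ and $\norm{g_m}\le r_J^2$, the matrix $\nabla^2F(x_m)$ has at most $n$ eigenvalues in $[-2\lambda_J,2\lambda_J]$.
\end{proposition}

\begin{proof}
Put $n_0=\max\{d,n\}$ and $n_{j+1}=\max\{n,\lceil7\sqrt{n_j}\,\rceil\}$. By induction $n_j\le\max\{n,64\,d^{2^{-j}}\}$. Since $n\ge128$, we get $n_J=n$.

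Fix $j<J$, and use the objects of scale $j$. Put $t=2D^{-8}\sigma\sqrt r$. Let $k\le T_*$ with $\dim V_k\le n_j$, and let $w\in\cN_k$. Apply Lemma \ref{lem:fresh}(b) with radius $r/2$. Given $\cF_k$, the matrix $\nabla^2F(w)$ has the form required in Lemma \ref{lem:wegner}, with $s=D^{-3}\sigma\sqrt r$. Since $3d^3t/s\le D^{-2}$, the conditional probability that it has $n_{j+1}$ or more eigenvalues in $[-t,t]$ is at most $D^{-n_{j+1}^2}$.

We have $n_{j+1}^2-20n_j\ge n_{j+1}^2/2\ge n^2/2$. So the probability that this happens for some $j$, $k$ and $w$ is at most $J(T_*+1)D^{-n^2/2}\le\delta/10$, because $D^{n^2/4}\ge Q^2$. Let $\cG_1$ be the part of $\cG_0$ on which it never happens.

Work on $\cG_1$, and let $z=x_m$ be as in the statement. We show by induction on $j$ that $\nabla^2F(z)$ has at most $n_j$ eigenvalues in $[-2\lambda_j,2\lambda_j]$. This is clear for $j=0$. Assume it for $j$. By Lemma \ref{lem:view}, there are $k<m$ with $\dim V_k\le n_j$ and $w\in\cN_k$ with $\norm{w-z}\le r'$. Now
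\[
2\lambda_{j+1}+\osc(r')\le2D^{-10}\sigma\sqrt r+D^{-8}\sigma\sqrt r\le t .
\]
By Weyl's inequality, $\nabla^2F(z)$ has fewer than $n_{j+1}$ eigenvalues in $[-2\lambda_{j+1},2\lambda_{j+1}]$.
\end{proof}

\paragraph{No very small eigenvalue.}
From now on we use only the last scale $j=J$. For $0<\eta\le r$, let $B_k(\eta)$ be the event that $\cG$ holds, $\dim V_k\le n$, and some $\eta$-degenerate point is in view at time $k$.

\begin{lemma}\label{lem:sard}
$\Prob(B_k(\eta)\mid\cF_k)\le D^{26n}\eta/r$.
\end{lemma}

\begin{proof}
Condition on $\cF_k$. Write $V=V_k$ and $A=A_k$, and assume $\nu=\dim V\le n$. By Lemma \ref{lem:view}(a), it suffices to fix $w\in\cN_k$ and to bound by $D^{6n}\eta/r$ the probability that $\cG$ holds and $B(w,r')$ contains an $\eta$-degenerate point.

Apply Lemma \ref{lem:fresh}(a) at $w$ with radius $r/2$, so that $s\ge D^{-3}r^{3/2}$ and $\norm{\nabla^2\Theta}\le D^3/r$. Fix $h'$ and the component of $\zeta$ in $V^\perp$. Write $F_\zeta$ for the resulting cost, and $L(z)=\nabla\Theta(z-w)$. Call $(\zeta,z)$ a \emph{bad pair} if $\cG$ holds for this $\zeta$ and $z\in B(w,r')$ is $\eta$-degenerate for $F_\zeta$. For a bad pair, \eqref{eq:oscD} shows that throughout $B(w,r')$
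\[
\norm{L-I}\le\tfrac1{100},\qquad \norm{\nabla^2F_\zeta-A}\le\osc(4r)\le\tfrac\lambda{100}.
\]
Let $e$ be a unit vector with $\norm{\nabla^2F_\zeta(z)e}\le\eta$. Then $\norm{Ae}\le\lambda/10$, so $\norm{P_\perp e}\le1/10$. In particular $\nu\ge1$, and the projection of $L(z)e$ onto $V$ has norm at least $1/2$.

Put $t=\eta^3$. Split $B(w,r')$ into at most $(5r'/t)^\nu$ pieces whose projections onto $V$ have diameter at most $t$. Let $(\zeta,z)$ and $(\zeta',z')$ be bad pairs with $z,z'$ in the same piece. Put $u=z'-z$ and $v=\sigma(\zeta'-\zeta)\in V$. Both gradients have norm at most $\eta^5$, so
\begin{equation}\label{eq:diff}
\norm{\nabla F_\zeta(z')-\nabla F_\zeta(z)+L(z')v}\le2\eta^5\le\lambda t .
\end{equation}
It follows that $\norm{Au+v}\le\lambda t+\frac1{100}(\lambda\norm u+\norm v)$. Projecting onto $V^\perp$ and onto $V$ gives
\[
\lambda\norm u\le\lambda t+\norm{Au+v},\qquad \norm v\le\lambda t+\norm{Au+v}.
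\]
Adding these, we obtain $\lambda\norm u+\norm v\le5\lambda t$.

Now take the inner product of the vector in \eqref{eq:diff} with $e$. By \eqref{eq:osc},
\[
|\ip e{\nabla F_\zeta(z')-\nabla F_\zeta(z)}|\le(\eta+\osc(5t))\,5t\le C\eta t .
\]
Also $\norm{(L(z')-L(z))v}\le25D^3\lambda t^2/r\le C\eta t$. Hence $|\ip{L(z)e}v|\le C\eta t$.

So, once one bad pair in a piece is fixed, all others have $v$ in a box in $V$ with $\nu-1$ sides of length $10\lambda t$ and one side of length $C\eta t$. The bad values of $\sigma\zeta$ therefore have total $\nu$-dimensional volume at most $C(50r'\lambda)^\nu\eta/\lambda$. The component of $\sigma\zeta$ in $V$ has density at most $(\sigma s)^{-\nu}$. Since $r'\lambda/(\sigma s)\le D^5$ and $\lambda\ge r$, the bound follows.
\end{proof}

We cannot sum this bound over all times, because the running time is itself a power of $1/\eta$. We sum over the regions that the trajectory visits instead. Call time $0$ an \emph{anchor}, and call $k\ge1$ an anchor if $\norm{x_k-x_i}\ge r/10$ for every anchor $i<k$. Whether $k$ is an anchor is determined by $\cF_k$. Each iterate is within $r/10$ of the iterate at an earlier or equal anchor. So Lemma \ref{lem:view} and Proposition \ref{prop:few} give the following, for every $\eta\le r$:
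\begin{equation}\label{eq:charge}
\parbox{0.85\textwidth}{On $\cG_1$, if $x_m$ is $\eta$-degenerate and $m\le T_*$, then there is an anchor $k<m$ such that $x_m$ is in view at time $k$ and $B_k(\eta)$ occurs.}
\end{equation}

\begin{proposition}\label{prop:nodeg}
Let $\eta_1=Q^{-1}D^{-27n}r$ and $\eta=\eta_1^{12}$. On $\cG_1$, outside an event of probability $3/Q$, no iterate $x_m$ with $m\le T_*$ is $\eta$-degenerate.
\end{proposition}

\begin{proof}
Let $N=\lfloor\eta_1^{-11}\rfloor$. For $\theta\le r$, let $X(\theta)$ count the times $k$ among the first $N$ anchors at which $B_k(\theta)$ occurs. By Lemma \ref{lem:sard}, $\E X(\theta)\le ND^{26n}\theta/r$. Hence
\[
\E X(\eta_1)\le ND^{-n}/Q,\qquad \E X(\eta)\le1/Q .
\]
By Markov's inequality, outside an event of probability $3/Q$ we have $100^nX(\eta_1)<N/2$ and $X(\eta)=0$. By \eqref{eq:charge}, it remains to show that there are then at most $N$ anchors up to time $T_*$.

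Suppose there are more. For each of the first $N$ anchors $k$, let $k'$ be the first later time with $\norm{x_{k'}-x_k}\ge r/100$. This time is no later than the next anchor, so the intervals $[k,k')$ are disjoint and lie in $[0,T_*]$. Call $k$ \emph{slow} if $[k,k')$ contains an $\eta_1$-degenerate iterate.

Choose one such iterate for each slow anchor. The chosen points are $0.08r$-separated. By \eqref{eq:charge}, each is in view at one of the anchors $i$ counted by $X(\eta_1)$. The points in view at time $i$ lie in $B(x_i,3r)$, within $r'/2$ of an affine subspace of dimension at most $n$. At most $(1+6/0.07)^n\le100^n$ of the chosen points can do so. Hence fewer than $N/2$ anchors are slow.

Let $k$ be one of the first $N$ anchors that is not slow. We claim that $\norm{g_j}>\eta_1^5$ for some $j\in[k,k')$. If not, then $A_k$ has no eigenvalue in $[-\eta_1,\eta_1]$. Put $t=(\eta_1/6)^3$, so that $\osc(t)\le\eta_1/2$. A point of $B(x_k,t)$ with gradient of norm at most $\eta_1^5$ is then within $4\eta_1^4$ of $x_k$. A step from it has length at most $\eta_1^5$, so it stays in $B(x_k,t)$. By induction $x_{k'}\in B(x_k,t)$. This contradicts $t<r/100$ and proves the claim.

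So $F$ drops by at least $\alpha\eta_1^{10}/2$ during $[k,k')$. By Lemma \ref{lem:descent}(a), at most $2R^2/(\alpha\eta_1^{10})\le N/2$ of the first $N$ anchors are not slow. Together with the count of slow anchors, this is a contradiction.
\end{proof}

\paragraph{Convergence.}
We have $\log(1/\eta_1)\le(27n+120\kappa)\log D$. For $C_1$ large, this gives $\eta^{-19}=\eta_1^{-228}\le T_*$. Apply Proposition \ref{prop:escape} with
\[
\epsilon=\eta^5,\qquad\gamma=\eta,\qquad\tau=\lceil\eta^{-2}\rceil,\qquad S=(12\alpha\tau)^{-3},\qquad\epsilon_0=\eta^9 .
\]
Condition \eqref{eq:S} follows from \eqref{eq:osc}. We have $\epsilon_1\ge\eta^9$, so $T_1\le\eta^{-19}\le T_*$. The exceptional probability is at most $C\eta^9/\sigma+\eta^{-C}e^{-\alpha/(2\eta)}\le\delta/10$.

Collecting the exceptional events, with probability at least $1-\delta$ the event $\cG$ holds and there is $k\le T_*$ such that $\norm{g_k}\le\eta^5$, $\nabla^2F(x_k)\succeq-\eta I$, and $x_k$ is not $\eta$-degenerate. Therefore $\nabla^2F(x_k)\succeq\eta I$.

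By \eqref{eq:osc}, $\nabla^2F\succeq(\eta/2)I$ on the ball of radius $(\eta/6)^3$ around $x_k$. While the iterates stay in this ball, the norm of the gradient contracts by the factor $1-\alpha\eta/2$ at each step. The total length of the steps is then at most $2\eta^4<(\eta/6)^3$, so the iterates never leave the ball. They converge to a critical point $x^*$ with $\nabla^2F(x^*)\succeq(\eta/2)I$, and
\[
\norm{x_j-x^*}\le2\eta^4(1-\alpha\eta/2)^{j-k}\le e^{-j/T_*}\qquad(j\ge T_*).
\]
Here we used $\alpha\eta/2\ge1/T_*$ and $k\le T_*$.

Finally, $T_*\le D^{C\kappa}=Q^C(C_0d\log Q)^{CJ}$. Since $(\log Q)^l\le l!\,Q$ for every integer $l\ge1$, and $J\le2d$, this is at most $Q^C(2d)^{CJ}$ with a larger $C$. So $T_*\le T$. \qed

\subsection{Proof of Theorem \ref{thm:tilt}}

Let $\theta=c\alpha$ with $c$ small. We first note that $-I$ is a product of symmetric $2\times2$ matrices within distance $\theta$ of $I$. Indeed, the products of positive definite matrices form a group. The polar decomposition of a product of two non-commuting ones shows that this group contains a nontrivial rotation. By continuity it contains all small rotations, and hence $-I$. Each positive definite matrix is a power of one close to $I$. Fix such a product, with $l$ factors.

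For symmetric matrices $P_k$, consider the recursion $M_0=0$, $M_{k+1}=P_kM_k+I$. Take $P_k=P$ for $k<K$, and then use the $l$ factors above. This gives
\[
M_{K+l}=-\sum_{j<K}P^j+N,
\]
where $N$ depends only on the $l$ factors. Let $N'$ be a symmetric matrix with the same second row as $N$. For large $K$, diagonalizing $N'$ gives a symmetric $P=I+O(K^{-2})$ with $\sum_{j<K}P^j=KI+N'$. The second row of $M_{K+l}$ is then $(0,-K)$.

Put $a=1/(\alpha K)$ and $f_0(y_1,y_2)=\frac a2(y_1^2-y_2^2)+a\,\phi(y_2)$. Here $\phi$ is a fixed smooth function that vanishes on $[-1,1]$ and equals $y_2^2$ for large $|y_2|$. Let $p_k=((1-\alpha a)^kX,0)$ and $x_0=p_0$. Take $X$ so large that the unit balls around $p_0,\dots,p_{K+l}$ are disjoint and far from the origin. For each $k<K+l$, add to $f_0$ the term
\[
\tfrac12\chi(y-p_k)\ip{y-p_k}{B_k(y-p_k)},\qquad B_k=(I-P_k)/\alpha-\operatorname{diag}(a,-a),
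\]
where $\chi$ is a fixed smooth cutoff, equal to $1$ near $0$ and supported in the unit ball. For small $c$ and large $K$ and $R$, the resulting $f$ is admissible.

For all sufficiently small $b$, gradient descent on $f+\ip b\cdot$ satisfies $x_k=p_k-\alpha M_kb$ for $k\le K+l$. So the second coordinate of $x_{K+l}$ is $\alpha Kb_2=b_2/a$. From then on the iterates see only the quadratic part of $f_0$. They stay on the line $y_2=b_2/a$ and converge to the strict saddle $(-b_1/a,b_2/a)$. \qed

\section{Examples}\label{sec:ex}

\subsection{Example for non-isolated critical points}
Consider $f(X)=\frac14\norm{XX^\top-A}_F^2$ on matrices $X$ with at least two columns, where $A\succeq0$ is nonzero. Its nonzero critical points come in continua, because $f(XO)=f(X)$ for orthogonal $O$. After a dilation $f$ is admissible. Start at the strict saddle $X=0$, from which unperturbed gradient descent never moves. Both Theorems \ref{thm:min} and \ref{thm:sosp} apply.

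On $\cG$ we have $\norm{g_k}\le\sigma M(5/4)^k$. So the trajectory needs at least of order $\log(1/(\sigma M))$ steps to leave a fixed neighborhood of the saddle. Logarithmic dependence on $1/\sigma$ in Theorem \ref{thm:sosp} is therefore unavoidable.

\subsection{Example for degenerate critical points}
Let $f(x)=ax^4$ on $\R$ and $x_0=1$, with $a>0$ small enough that $f$ is admissible for some $R$. Unperturbed gradient descent converges only at the rate $k^{-1/2}$. Theorem \ref{thm:min} gives linear convergence for the perturbed cost.

On $\cG$ the limit satisfies $4a|x^*|^3\le\sigma M$, so $F''(x^*)\le C(\sigma M)^{2/3}$. The conclusion $F''(x^*)\ge1/T$ thus forces $T\ge c(\sigma M)^{-2/3}$. Polynomial dependence on $1/\sigma$ in Theorem \ref{thm:min} is therefore unavoidable.

\section{Conclusion}\label{sec:conc}

In the smoothed model, gradient descent converges to minimizers in a quantitative sense. It needs no injected noise, no random initialization, and no strict saddle property.

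Three questions remain. The first is whether Theorem \ref{thm:min} holds with a bound polynomial in $d$. Our proof loses a fixed power of $d$ at each of $\log\log d$ scales. It would be enough to lose only a power of the current number of small eigenvalues. The second is which other perturbations work. Linear ones do not, and Lemma \ref{lem:fresh} uses the finite smoothness of $h$, so analytic fields and random polynomials need a new argument. The third is the question raised in \cite{PP} about the quality of the minimizer that gradient descent selects. Our results bound the time needed to reach a local minimizer, but say nothing about its value.

\end{document}
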